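\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[text={160mm,232mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\ol}{\overline}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\GLn}{\mathrm{GL}_2(\Z/n\Z)}
\newcommand{\SLn}{\mathrm{SL}_2(\Z/n\Z)}
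\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Xns}{X_{\mathrm{ns}}}
\newcommand{\Xs}{X_{\mathrm{s}}}
\newcommand{\smt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Automorphisms of Cartan modular curves by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dose, Lido and Mercuri proved that a Cartan modular curve of level $n\ge10^{400}$ has only modular automorphisms. We give a short proof, valid for $n\ge 10^8$. It counts points over one finite field $\F_{\ell^2}$, and uses neither the decomposition of the jacobian nor the gonality. The same count recovers by hand their theorem on prime power levels, apart from sixteen small curves for which we quote earlier work. We also correct the group structure for certain levels $n\equiv2\bmod4$, where a direct product must be replaced by a semidirect one.
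\end{abstract}

\maketitle

\section*{Introduction}

An automorphism of a modular curve is \emph{modular} when it comes from a M\"obius transformation of the upper half-plane $\HH$. Curves of large genus are expected to have no others. For $X_0(N)$ this is a theorem of Kenku and Momose \cite{KM}, completed in \cite{Elk,Har}.

For the curves attached to Cartan subgroups and their normalizers, the first results were in prime level. The curve $\Xns(11)$ has a non-modular involution \cite{DFGS}. Dose \cite{Dos} showed that the automorphisms of $\Xns(p)$ preserve the cusps when $p$ is large. Gonz\'alez treated $\Xs^+(p)$ in \cite{Gon16} and the non-split curves with $13\le p\le31$ in \cite{Gon17}. Dose, Lido and Mercuri \cite{DLM} then settled all levels $n\ge10^{400}$. This paper gives a simpler proof of their theorem, in the following form. Cartan-plus subgroups are defined in Section~\ref{sec:cartan}.

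\begin{namedtheorem}[Theorem \ref{thm:main}]
Let $H$ be a Cartan or Cartan-plus subgroup of $\GLn$, with $n\ge10^8$. Put $H'=H\cap\SLn$ and let $N'$ be its normalizer in $\SLn$. Then $X_H$ has only modular automorphisms, and
\[
\Aut(X_H)\cong\begin{cases}
N'/H'\rtimes\Z/2\Z&\text{if $n\equiv2\bmod4$ and $H$ is Cartan-plus, split at $2$,}\\
N'/H'&\text{otherwise.}
\end{cases}
\]
\end{namedtheorem}

In \cite{DLM} the first case is written as a direct product. Proposition~\ref{prop:direct} shows that this is correct exactly when $3\nmid|N'/H'|$. For instance, the totally split Cartan-plus curve of level $2\cdot3^e$, with $e$ large, has group $S_3$ rather than $\Z/6\Z$.

Our argument also gives the second theorem of \cite{DLM}, on prime power levels (Theorem~\ref{thm:pp}), and extends it to the non-split curves of levels $27$, $32$ and $64$. There, and only there, we quote the work of Kenku--Momose and Gonz\'alez, for sixteen curves. The machine computations of \cite{DLM} are not needed.

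The proof in \cite{DLM} has two parts. The first shows that automorphisms are defined over a compositum of quadratic fields. It needs an extension of Chen's isogenies to all levels, Ribet's results on endomorphisms, and an estimate for the number of CM newforms. The second uses Abramovich's gonality bound to make automorphisms commute, up to Galois conjugation, with a Hecke operator $T_\ell$, and then classifies the multiple points of the divisors $T_\ell(P)$. The recent sequel \cite{DLM26} treats general modular curves, again through the gonality and the CM part of the jacobian.

We replace both parts by a comparison of two classical estimates. Over $\F_{\ell^2}$, a curve of large genus $g$ has at most about $\frac32\ell g$ points, while $X_H$ has at least $(\ell-1)(g-1)$ supersingular ones. The upper bound says that the Hecke correspondence has negative self-intersection on $X_H\times X_H$. It is therefore determined by its reduction modulo $\ell$, and it follows that an automorphism whose reduction is defined over $\F_{\ell^2}$ is modular. If some automorphism had a reduction not defined over $\F_{\ell^2}$, the supersingular points would give the quotient $X_H/\Aut(X_H)$ more points than the upper bound allows.

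Several ideas are borrowed. Applying the Eichler--Shimura relation to automorphisms goes back to \cite[Lemma~2.6]{KM}. Recognizing both cusps and elliptic points from $T_\ell$ is the idea of \cite{DLM}; we shorten this step by passing to the normalization of the correspondence. The supersingular count is Ogg's \cite{Ogg} and the upper bound is Ihara's \cite{Iha81}. Ihara also studied the liftings of the Eichler--Shimura divisor; see the survey \cite{Iha99}. For maximal curves, rationality of the automorphisms was obtained by a different argument in \cite[Theorem~3.10]{GSY}. To our knowledge, what is new is the use of these tools in Propositions~\ref{prop:rigid} and~\ref{prop:index}.

Section~\ref{sec:curves} recalls the two estimates. Section~\ref{sec:hecke} treats the automorphisms with reduction defined over $\F_{\ell^2}$. Section~\ref{sec:cartan} finds the modular automorphisms of Cartan curves. Section~\ref{sec:field} counts points on the quotient curve, and Section~\ref{sec:aut} deduces the theorems.

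\section{Modular curves}\label{sec:curves}

Throughout, $H$ is a subgroup of $\GLn$ that contains the scalars and has surjective determinant, and $\ell$ is a prime not dividing $n$. The curve $X=X_H$ has a smooth projective model over $\Z[1/n]$ with geometrically connected fibers \cite[Chapter~IV]{DR}. Its non-cuspidal geometric points are the pairs $(E,\phi)$, where $E$ is an elliptic curve and $\phi$ is a basis of $E[n]$, up to isomorphism and the action of $H$.

We have $X(\C)=\Gamma_H\backslash\ol\HH$, where $\ol\HH=\HH\cup\PP^1(\Q)$ and $\Gamma_H$ is the preimage of $H$ in $\SL(\Z)$. (Some conventions use the transpose of $H$, which is its conjugate by $\smt0{-1}10$.) Let $g$ be the genus of $X$, let $c$ be the number of cusps, and put
\[
d=[\GLn:H]=[\SL(\Z):\Gamma_H].
\]
The genus formula \cite[Theorem~3.1.1]{DS} gives
\begin{equation}\label{eq:genus}
g-1\le\frac d{12}-\frac c2.
\end{equation}

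We write $G=\Aut(X)$ for the group of automorphisms over $\C$. The subgroup $M$ of \emph{modular automorphisms} is the normalizer of $\Gamma_H/\{\pm1\}$ in $\PGL^+(\Q)$, divided by $\Gamma_H/\{\pm1\}$. For $\tau\in\HH$, the \emph{period} of the point $\Gamma_H\tau$ is the order of the stabilizer of $\tau$ in $\Gamma_H/\{\pm1\}$. It equals $1$, $2$ or $3$. The next lemma is standard; compare \cite[Proposition~3.1]{Dos}.

\begin{lem}\label{lem:lift}
An automorphism of $X$ that preserves the set of cusps and the periods of the other points is modular.
\end{lem}
\begin{proof}
It is an automorphism of the orbifold $\Gamma_H\backslash\HH$, so it lifts to the universal cover $\HH$. The lift is an element of $\PGL^+(\R)$ normalizing the deck group $\Gamma_H/\{\pm1\}$. It permutes the set $\PP^1(\Q)$ of parabolic fixed points, so it lies in $\PGL^+(\Q)$.
\end{proof}

We now recall the estimates of Ogg and Ihara, with their proofs.

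\begin{lem}\label{lem:lower}
We have $\#X(\F_{\ell^2})\ge(\ell-1)d/12$.
\end{lem}
\begin{proof}
A supersingular elliptic curve $E$ in characteristic $\ell$ has a model over $\F_{\ell^2}$ whose Frobenius is $\pm\ell$. Since $H$ contains the scalars, every point $(E,\phi)$ is defined over $\F_{\ell^2}$. These points are the orbits of $\Aut(E)/\{\pm1\}$ on a set of $d$ elements, so there are at least $2d/|\Aut(E)|$ of them. Now sum over $E$, using the mass formula $\sum_E1/|\Aut(E)|=(\ell-1)/24$.
\end{proof}

\begin{lem}\label{lem:upper}
A smooth projective geometrically connected curve $Z$ of genus $g_Z$ over $\F_{\ell^2}$ satisfies
\[
(2\ell+1)\,\#Z(\F_{\ell^2})\le3\ell^2(g_Z-1)+(\ell^2+\ell+1)^2.
\]
\end{lem}
\begin{proof}
By Weil's theorem there are real numbers $t_1,\dots,t_{g_Z}$ with
\[
\#Z(\F_{\ell^2})=\ell^2+1-\sum t_i,\qquad
\#Z(\F_{\ell^4})=\ell^4+1-\sum(t_i^2-2\ell^2).
\]
Hence
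\[
2\ell\,\#Z(\F_{\ell^2})+\#Z(\F_{\ell^4})=3\ell^2(g_Z-1)+(\ell^2+\ell+1)^2-\sum(t_i+\ell)^2,
\]
and it remains to note that $Z(\F_{\ell^2})\subset Z(\F_{\ell^4})$.
\end{proof}

\section{Hecke correspondences}\label{sec:hecke}

Let $X'$ be the modular curve of triples $(E,\phi,B)$, where $B\subset E$ is a subgroup of order~$\ell$. It is geometrically connected, with complex points $(\Gamma_H\cap\Gamma_0(\ell))\backslash\ol\HH$. The \emph{Hecke correspondence} $T\subset X\times X$ is the image of $X'$ under
\[
(E,\phi,B)\longmapsto\big((E,\phi),\,(E/B,\phi\bmod B)\big).
\]
Thus $T$ is geometrically irreducible. If $E/\C$ has no complex multiplication, its $\ell+1$ quotients $E/B$ are pairwise non-isomorphic. So $X'\to T$ is birational, and $X'$ is the normalization of $T$.

\begin{lem}\label{lem:stab}
If $u,v\in G$ and $(u\times v)(T)=T$, then $u$ is modular.
\end{lem}
\begin{proof}
Let $\pr\colon X'\to X$ be the first projection, and let $r(x)$ be the largest ramification index of $\pr$ above $x\in X(\C)$. The automorphism $u\times v$ of $T$ lifts to an automorphism $u'$ of $X'$ with $\pr\circ u'=u\circ\pr$. Hence $r(u(x))=r(x)$.

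The ramification indices above $x=\Gamma_H\tau$ are the lengths of the orbits on $\PP^1(\F_\ell)$ of the stabilizer of $\tau$ in $\Gamma_H$. If $x$ is a cusp, its width divides $n$. The stabilizer then acts through a unipotent element of order $\ell$, so $r(x)=\ell$. Otherwise $r(x)$ is the period of $x$. Indeed, an elliptic element of $\SL(\Z)$ is conjugate to a matrix with an off-diagonal entry $\pm1$, so it acts non-trivially on $\PP^1(\F_\ell)$. When $\ell\ge5$, the function $r$ thus determines the cusps and the periods, and Lemma~\ref{lem:lift} applies.

When $\ell\le3$, a case needed only for Theorem~\ref{thm:pp}, we must still show that $u$ preserves the cusps. Consider the equivalence relation generated by declaring $x\sim x'$ when $(x,y),(x',y)\in T$ for some $y$. It is preserved by $u$. The class of a cusp consists of cusps, so it is finite. For $\tau\in\HH$, the class of $\Gamma_H\tau$ contains points with $j$-invariant $j(\ell^{2i}\tau)$ for all $i\ge0$, so it is infinite.
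\end{proof}

Let $\ol X$ be the reduction of $X$ modulo $\ell$, and let $\Fr\colon\ol X\to\ol X$ be the Frobenius morphism of degree $\ell$. Write $F=\{(x,\Fr\,x)\}$ for its graph and $F^t$ for the transpose. The Eichler--Shimura relation \cite[Theorem~7.9]{Shi} states that the divisor $T$ reduces to
\begin{equation}\label{eq:ES}
\ol T=F+F^t.
\end{equation}
No diamond operator appears, because $H$ contains the scalars.

Suppose that $g\ge2$. The automorphism scheme of $X$ is then finite and unramified over $\Z[1/n]$, by \cite[Theorem~1.11]{DM}. Fix a place of $\ol\Q$ above $\ell$ and a Frobenius element $\sigma$ at this place. Every $u\in G$ is defined over $\ol\Q$ and reduces to an automorphism $\bar u$ of $\ol X$ over $\ol\F_\ell$. The map $u\mapsto\bar u$ is injective, and $\Fr\circ\bar u=\ol{u^\sigma}\circ\Fr$. We put
\[
G_0=\{u\in G: u^{\sigma^2}=u\}=\{u\in G:\bar u\text{ is defined over }\F_{\ell^2}\}.
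\]

\begin{prop}\label{prop:rigid}
If $g\ge\ell^2+4$, then $G_0\subset M$.
\end{prop}
\begin{proof}
Let $u\in G_0$, and put $v=u^\sigma$ and $T_1=(u\times v)(T)$. We have $\Fr\circ\bar u=\bar v\circ\Fr$ and $\Fr\circ\bar v=\bar u\circ\Fr$, so $\bar u\times\bar v$ preserves both $F$ and $F^t$. By \eqref{eq:ES}, the divisors $T$ and $T_1$ have the same reduction $F+F^t$.

The normal bundle of the graph $F$ is the pullback by $\Fr$ of the tangent bundle of $\ol X$. Hence $F\cdot F=F^t\cdot F^t=\ell(2-2g)$. The curves $F$ and $F^t$ meet at the points $(x,\Fr\,x)$ with $x\in X(\F_{\ell^2})$, and they meet transversally since $\Fr$ has zero differential. Intersection numbers are preserved by specialization, so
\[
T\cdot T_1=(F+F^t)^2=2\big(\#X(\F_{\ell^2})-2\ell(g-1)\big).
\]
The hypothesis on $g$ gives
\[
(\ell^2+\ell+1)^2<(\ell^2+2\ell)(\ell^2+3)\le(\ell^2+2\ell)(g-1),
\]
so $\#X(\F_{\ell^2})<2\ell(g-1)$ by Lemma~\ref{lem:upper}. Therefore $T\cdot T_1<0$. Two irreducible curves with negative intersection number coincide, so $T_1=T$ and Lemma~\ref{lem:stab} applies.
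\end{proof}

\section{Cartan modular curves and their modular automorphisms}\label{sec:cartan}

Let $A$ be a free \'etale $\Z/n\Z$-algebra of rank $2$. It is \emph{split} or \emph{non-split} at a prime $p\mid n$ according as $A/pA$ is $\F_p\times\F_p$ or $\F_{p^2}$. After choosing a basis, we regard $A$, acting on itself by multiplication, as an algebra of $2\times2$ matrices. Then $C=A^\times$ is a \emph{Cartan subgroup} of $\GLn$. As in \cite{DLM}, the group $C^+$ generated by $C$ and the ring automorphisms of $A$ is called a \emph{Cartan-plus subgroup}. Both contain the scalars and have surjective determinant.

In this section $H$ is $C$ or $C^+$. We put $C'=C\cap\SLn$ and $H'=H\cap\SLn$, and $N'$ is the normalizer of $H'$ in $\SLn$. Each of these groups is the product of its components modulo the prime powers exactly dividing $n$.

Suppose for a moment that $n=p^e$. The curves attached to $C$ and $C^+$ are written $\Xs(n)$, $\Xs^+(n)$ in the split case and $\Xns(n)$, $\Xns^+(n)$ in the non-split case. The index of $C$ is $n^2(1+1/p)$ in the first case and $n^2(1-1/p)$ in the second. We have $C^+=C\sqcup C\iota$, where $\iota$ is the non-trivial automorphism of $A$. The elements of $C\iota$ have trace zero, since they become antidiagonal over an extension that splits $A$. Finally, the matrix algebra is the direct sum of $A$ and the free module of endomorphisms killing $1\in A$. So for any matrix $x$ and $0\le i<e$,
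\begin{equation}\label{eq:sat}
p^ix\in A\quad\Longrightarrow\quad (x\bmod p^{e-i})\in A/p^{e-i}A.
\end{equation}

We return to general $n$.

\begin{lem}\label{lem:width}
Let $\nu$ be an $\SL(\Z)$-conjugate of $\smt0100$, and let $t$ be an integer with $1+t\nu\in\Gamma_H$. Then $n\mid t$, except that when $n\equiv2\bmod4$ and $H=C^+$ we only assert $n\mid2t$.
\end{lem}
\begin{proof}
We may work with one component and assume $n=p^e\nmid t$. If $1+t\nu$ lay in $C$, then by \eqref{eq:sat} the reduced ring $A/pA$ would contain the non-zero nilpotent $\nu\bmod p$. So $H=C^+$ and $1+t\nu\in C\iota$. Its trace $2$ is then zero modulo $p^e$, which forces $p^e=2$.
\end{proof}

The normalizer of $\Gamma_H$ was found in \cite{DLM} by means of unipotent matrices and invariant lattices. Here is a shorter version of that argument.

\begin{prop}\label{prop:M}
If $n\equiv2\bmod4$ and $H$ is Cartan-plus and split at $2$, then $M\cong N'/H'\rtimes\Z/2\Z$. The component of $N'/H'$ at $2$ is trivial, and the involution acts on the others as conjugation by an element of $H\bmod n/2$ of determinant $2$. In all other cases $M\cong N'/H'$.
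\end{prop}
\begin{proof}
Represent an element of $M$ by an integer matrix $\gamma$ with coprime entries and determinant $D>0$. It normalizes $\Gamma_H$. Write $\gamma=\gamma_1\smt100D\gamma_2$ with $\gamma_1,\gamma_2\in\SL(\Z)$. Conjugating $\gamma_2^{-1}\smt1n01\gamma_2\in\Gamma_H$ by $\gamma$, we find
\[
\gamma_1\smt1{n/D}01\gamma_1^{-1}\in\Gamma_H.
\]
So $n/D$ is an integer. By Lemma~\ref{lem:width}, either $D=1$, or else $D=2$, $n\equiv2\bmod4$ and $H=C^+$. The matrices with $D=1$ give the subgroup $N'/H'$ of $M$.

If $D=2$, then $\Gamma_H$ preserves the sublattice $\gamma\Z^2$ of index $2$, so $H\bmod2$ fixes a line. A non-split Cartan-plus subgroup of $\GL(\F_2)$ is the whole group and fixes no line. A split one has order $2$, is its own normalizer, and fixes exactly one line. Thus $H$ is split at $2$, and $\gamma\Z^2$ does not depend on $\gamma$. Hence $N'/H'$ has index at most $2$ in $M$.

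To construct the involution in this case, take $H\bmod2$ upper triangular. Choose $\delta\in\Gamma(2)$ such that $w=\delta\smt0{-1}20$ reduces modulo $n/2$ to a given element of $H\bmod n/2$ of determinant $2$. Then $w$ normalizes $\Gamma_0(2)$, and $w^2/2\in\Gamma_0(2)$. Reducing modulo $n/2$ shows that $w$ normalizes $\Gamma_H$ and that $w^2/2\in\Gamma_H$.
\end{proof}

It remains to see that $M$ is small. When $n=p^e$, we put $h=8$ if $p=2$ and $A$ is split, $h=3$ if $p=3$ and $A$ is split, and $h=1$ otherwise.

\begin{lem}\label{lem:local}
Let $n=p^e\ge7$. Every $\gamma\in N'$ normalizes $C'$ and lies in $C^+$ modulo $n/h$.
\end{lem}
\begin{proof}
The elements of $H'\setminus C'$ have trace zero. For the first claim it is therefore enough to show that $C'$ is generated by elements of non-zero trace. An element $a\in C'$ of trace zero satisfies $a^2=-1$. For odd $p$ the group $C'$ is cyclic of order $p^{e-1}(p\pm1)>4$, so a generator has non-zero trace. For $p=2$ there is no such $a$, since $a^2=-1$ would give $a\equiv1\bmod2$ and then $a^2\equiv1\bmod4$.

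Next, the additive span of $C'$ contains $hA$. In the non-split case $C'\bmod p$ has order $p+1$, so it contains a non-scalar element, and $C'$ spans $A$. In the split case the span contains $1$ and $\mathrm{diag}(a-a^{-1},0)$ for every unit $a$; take $a=3$ if $p=2$ and $a=2$ otherwise.

It follows that $h\gamma A\gamma^{-1}\subset A$. By \eqref{eq:sat}, conjugation by $\gamma$ induces a ring automorphism of $A$ modulo $n/h$. So modulo $n/h$ either $\gamma$ or $\gamma\iota$ is $A$-linear, and hence lies in $A^\times$.
\end{proof}

\begin{cor}\label{cor:small}
For every $n$ we have $d/|M|\ge n/480$.
\end{cor}
\begin{proof}
Proposition~\ref{prop:M} gives $d/|M|\ge\frac12[\SLn:N']$. This index is a product over the prime powers $p^e$ exactly dividing $n$. If $p^e\ge7$, Lemma~\ref{lem:local} bounds the factor at $p$ below by $m\varphi(m)/2$, where $m=p^e/h$ and $\varphi$ is Euler's function. So the factor is at least $p^e/16$, $p^e/3$, $p^e/5$ or $p^e$, according as $p=2$, $p=3$, $p=5$ or $p\ge7$. These bounds hold trivially when $p^e\le5$, and their product is at least $n/240$.
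\end{proof}

\section{Field of definition modulo \texorpdfstring{$\ell$}{l}}\label{sec:field}

Let $H$ again be any group as in Section~\ref{sec:curves}, and assume $g\ge2$. We bound the index of $G_0$ in $G$ by a count of the kind familiar from the theory of twists.

\begin{prop}\label{prop:index}
The index $k=[G:G_0]$ satisfies
\[
(2\ell+1)(\ell-1)\frac d{12}\le\frac{3\ell^2(g-1)}k+(\ell^2+\ell+1)^2\,|G_0|.
\]
\end{prop}
\begin{proof}
Identify $G$ with its reduction, a Galois-stable group of automorphisms of $\ol X$. The curve $Z=\ol X/G$ and the quotient map are defined over $\F_\ell$. We claim that
\begin{equation}\label{eq:fiber}
\#X(\F_{\ell^2})\le|G_0|\cdot\#Z(\F_{\ell^2}).
\end{equation}
Let $x\in X(\F_{\ell^2})$ have stabilizer $S\subset G$. The point $u(x)$ is defined over $\F_{\ell^2}$ exactly when $u^{-1}u^{\sigma^2}\in S$. The non-empty fibers of the map $u\mapsto u^{-1}u^{\sigma^2}$ are the cosets $G_0u$, so at most $|G_0||S|$ elements $u$ have this property. Each point of the orbit $Gx$ comes from $|S|$ elements of $G$. Hence the orbit contains at most $|G_0|$ points of $X(\F_{\ell^2})$, which proves \eqref{eq:fiber}.

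The quotient map is separable, so the Riemann--Hurwitz formula gives $|G|(g_Z-1)\le g-1$, that is, $|G_0|(g_Z-1)\le(g-1)/k$. Now apply Lemma~\ref{lem:lower} to the left side of \eqref{eq:fiber} and Lemma~\ref{lem:upper} to the right side.
\end{proof}

\section{Automorphisms}\label{sec:aut}

We first obtain a criterion that is not specific to Cartan curves.

\begin{prop}\label{prop:crit}
Let $H<\GLn$ contain the scalars and have surjective determinant. If $d\ge100\,\ell^2|M|$ for some prime $\ell\ge5$ not dividing $n$, then $G=M$.
\end{prop}
\begin{proof}
Since $\ell\ge5$, we have $(2\ell+1)(\ell-1)>\frac74\ell^2$ and $(\ell^2+\ell+1)^2<2\ell^4$. Lemmas~\ref{lem:lower} and~\ref{lem:upper}, applied to $X$, give $\frac7{48}d<3(g-1)+2\ell^2$. As $d\ge100\,\ell^2$, we get $g-1>4\ell^2$. Hence $G_0\subset M$ by Proposition~\ref{prop:rigid}.

If $G\ne G_0$, then Proposition~\ref{prop:index} with $k\ge2$, together with \eqref{eq:genus}, gives
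\[
\frac7{48}\,d<\frac d8+2\ell^2|M|.
\]
This says $d<96\,\ell^2|M|$, against the hypothesis. So $G=G_0\subset M$.
\end{proof}

\begin{thm}\label{thm:main}
Let $H$ be a Cartan or Cartan-plus subgroup of $\GLn$, with $n\ge10^8$. Put $H'=H\cap\SLn$ and let $N'$ be its normalizer in $\SLn$. Then $X_H$ has only modular automorphisms, and
\[
\Aut(X_H)\cong\begin{cases}
N'/H'\rtimes\Z/2\Z&\text{if $n\equiv2\bmod4$ and $H$ is Cartan-plus, split at $2$,}\\
N'/H'&\text{otherwise.}
\end{cases}
\]
\end{thm}
\begin{proof}
Let $\ell$ be the least prime $\ge5$ that does not divide $n$. By Propositions~\ref{prop:M} and~\ref{prop:crit} and Corollary~\ref{cor:small}, it is enough to check that $n\ge48000\,\ell^2$. For $\ell\le43$ this follows from $n\ge10^8$. For $\ell\ge47$, the level is divisible by $5\cdot7\cdot11\cdot13\cdot17\cdot19>10^6$ and by the two primes preceding $\ell$. The product of these two exceeds $\ell^2/8$ by Bertrand's postulate, so $n>10^6\ell^2/8$.
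\end{proof}

The main theorem is now proved. In the rest of the paper we make the groups explicit and treat prime power levels.

\begin{lem}\label{lem:groups}
Let $n=p^e\ge7$ and suppose that $h^2\mid n$. If $H=C$, then $N'/H'\cong(\Z/h\Z)^2\rtimes\Z/2\Z$, where the involution exchanges the two factors. If $H=C^+$, then $N'/H'\cong\Z/h\Z$.
\end{lem}
\begin{proof}
If $h=1$, Lemma~\ref{lem:local} gives $N'=C^+\cap\SLn$, as required. Otherwise take $C$ diagonal, and put $m=n/h$ and $s=\smt0{-1}10$. Let $K<\SLn$ be the group of matrices that are diagonal modulo $m$. Since $n\mid m^2$ and every unit has square $1$ modulo $h$, the map
\begin{equation}\label{eq:K}
K\longrightarrow(\Z/h\Z)^2,\qquad\smt a{mx}{my}{a^{-1}}\longmapsto(ax,-ay)
\end{equation}
is a surjective homomorphism with kernel $C'$. Conjugation by $s$ exchanges the coordinates, and $s^2\in C'$. By Lemma~\ref{lem:local} the normalizer of $C'$ is $K\cup Ks$, which settles the case $H=C$. If $H=C^+$, then $H'=\langle C',s\rangle$. By the same lemma, $N'/C'$ is the centralizer of $s$ in $(K\cup Ks)/C'$. This is the product of the diagonal of $(\Z/h\Z)^2$ with $\langle s\rangle$.
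\end{proof}

\begin{prop}\label{prop:direct}
In the first case of Theorem~\ref{thm:main}, the group $N'/H'$ is abelian of exponent dividing $6$, and the involution acts on it by inversion. Hence $\Aut(X_H)\cong N'/H'\times\Z/2\Z$ if and only if $3\nmid|N'/H'|$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:M}, we must conjugate each odd component of $N'/H'$ by an element of $C^+$ of determinant $2$. For $p^e\ge7$, Lemma~\ref{lem:groups} shows that the component is trivial unless $p=3$ and $A$ is split at $3$. In that case it has order $3$, and $\mathrm{diag}(2,1)$ acts as $-1$ in the coordinates \eqref{eq:K}.

For $p^e=3$ or $5$ we work in $\PGL(\F_3)\cong S_4$ and $\PGL(\F_5)\cong S_5$. Since $2$ is not a square, matrices of determinant $2$ give odd permutations. In the split case at $3$, the images of $H'$ and $N'$ have orders $2$ and $4$. In the non-split case at $5$, both are a maximal subgroup $S_3$ of $A_5$. In the other two cases they are the four-group $V$ and its normalizer $A_4$, and an odd permutation normalizing $V$ inverts $A_4/V$.
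\end{proof}

A similar failure of commutativity is known in the normalizer of $\Gamma_0(N)$; see \cite{Bars}.

\begin{thm}\label{thm:pp}
Let $n=p^e>11$ with $n\notin\{16,27,32,64\}$. Then the four Cartan curves of level $n$ have only modular automorphisms. With $h_p=\gcd(n,24)$, the groups are
\begin{align*}
\Aut(\Xns(n))&\cong\Z/2\Z,&\Aut(\Xns^+(n))&=\{1\},\\
\Aut(\Xs(n))&\cong(\Z/h_p\Z)^2\rtimes\Z/2\Z,&\Aut(\Xs^+(n))&\cong\Z/h_p\Z,
\end{align*}
where the involution exchanges the two factors. The assertions on $\Xns(n)$ and $\Xns^+(n)$ also hold for $n=27,32,64$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:M} and Lemma~\ref{lem:groups}, the listed groups are the groups $M$. So we must show that $G=M$. We set aside sixteen curves: the twelve of levels $13$, $17$ and $19$, the curve $\Xs^+(23)$, and $\Xs(n)\cong X_0(n^2)$ for $n=81,128,256$. They are covered by the following results.
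\begin{itemize}
\item If $X_0(N)$ has genus at least $2$ and $N\ne37,63,108$, all its automorphisms are modular \cite{KM,Elk,Har}.
\item The group $\Aut(\Xs^+(p))$ is trivial for $p\ge13$ \cite{Gon16}.
\item For $13\le p\le31$, the groups $\Aut(\Xns(p))$ and $\Aut(\Xns^+(p))$ have orders $2$ and $1$ \cite{Gon17}.
\end{itemize}
Every other curve belongs to a row of the table below. We choose $\ell$ as shown there.

First we check that $g\ge\ell^2+4$. If not, Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $d\le290$, $399$ or $814$, for $\ell=2$, $3$ or $5$ respectively. This leaves only $\Xns^+(n)$ for $n=23,25,27,32$. By the formula in \cite[Section~7]{Baran} these curves have genus $13,14,12,14$, so they satisfy the inequality as well. Thus $G_0\subset M$ by Proposition~\ref{prop:rigid}.

Suppose that $k=[G:G_0]\ge2$. If $|M|\le2$, then in fact $k\ge4$. Indeed, $\sigma$ acts on $G$ as a group automorphism, and its orbits on $G\setminus G_0$ have length at least $3$. For $k\le3$ this forces $|G|=6$ and an orbit of length $4$. That is impossible, because a group of order $6$ has $2$ or $6$ automorphisms.

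By Lemma~\ref{lem:width} all cusps have width $n$, so $c=d/n$. Proposition~\ref{prop:index} and \eqref{eq:genus} now give
\begin{equation}\label{eq:pp}
\left((2\ell+1)(\ell-1)-\frac{3\ell^2}k\Big(1-\frac6n\Big)\right)\frac d{|M|}\le12(\ell^2+\ell+1)^2.
\end{equation}
The last two columns of the table show that \eqref{eq:pp} fails in every case.
\begin{center}
\small
\begin{tabular}{lcccccc}
\toprule
Curves&$n\ge$&$\ell$&$k\ge$&$d/|M|\ge$&Left side $\ge$&Right side\\
\midrule
$p\ge5$, or non-split with $p=3$&$23$&$2$&$4$&$n\varphi(n)/2$&$648$&$588$\\
non-split with $p=2$&$32$&$3$&$4$&$n^2/4$&$2180$&$2028$\\
$\Xs^+(3^e)$&$81$&$5$&$2$&$2n^2/9$&$13527$&$11532$\\
$\Xs(3^e)$&$243$&$5$&$2$&$2n^2/27$&$32481$&$11532$\\
$\Xs^+(2^e)$&$128$&$5$&$2$&$3n^2/32$&$12684$&$11532$\\
$\Xs(2^e)$&$512$&$5$&$2$&$3n^2/256$&$21318$&$11532$\\
\bottomrule
\end{tabular}
\end{center}
In the first row the left side is at least $(n+9)\varphi(n)$. This equals $704$ and $680$ for $n=23$ and $25$, and it is at least $\frac23n(n+9)\ge648$ for $n\ge27$. In the other rows the lower bound increases with $n$, and we have evaluated it at the least level. Hence $k=1$ and $G=M$.
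\end{proof}

\begin{cor}
For every prime $p\ge13$ we have $\Aut(\Xns^+(p))=\{1\}$ and $\Aut(\Xns(p))\cong\Z/2\Z$.
\end{cor}

\end{document}
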